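# Sharp thresholds for bistable and ignition equations with Lévy diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=Lu+f(u)$ in $\mathbb R^d$, where $L$ is a Lévy operator and $f$ is of bistable or ignition type. We prove that the transition from extinction to spreading is sharp along every strictly increasing family of initial data vanishing at infinity. The result covers the fractional Laplacian and convolution operators in every dimension, with no symmetry, monotonicity or moment assumption. For $d\ge2$ it is new even for the Laplacian. The proof has parallels with the argument by which Bouin and Coville exclude the pinning of fronts.

## 1. Introduction

Consider
$$u_t=Lu+f(u)\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad u(0,\cdot)=\phi, \tag{1}$$
where
$$Lu=\operatorname{tr}(Q\nabla^2u)+v\cdot\nabla u+\int\big(u(\cdot+z)-u-z\cdot\nabla u\,\mathbf 1_{|z|\le1}\big)\,\mu(dz)$$
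generates a Lévy process. For bistable and ignition reactions, small data become extinct, while large data can spread. The *sharp threshold problem*, which goes back to Kanel' [K], asks whether an increasing family of data passes from one behaviour to the other at a single parameter value.

### Previous results

**Local diffusion.** For $L=\Delta$ and $d=1$, the problem was solved by Zlatoš [Z] for indicators of intervals and by Du and Matano [DM] for compactly supported data. Matano and Poláčik [MP] treated data tending to zero at infinity.

For $d\ge2$, Poláčik [P] proved sharpness for compactly supported data and bistable $f$ with $f'(0)<0$. Muratov and Zhong [MZ] treated ignition and degenerate bistable reactions for radially decreasing data. For bistable reactions, and for ignition reactions when $d\ge3$, they assume that the central values of the ground states form a totally disconnected set. They ask whether this can be relaxed. They also list non-symmetric, slowly decaying data as an open case.

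**Nonlocal diffusion.** The sharpness results I know concern $Lu=J*u-u$, bistable $f$ with $f'<1$, and the family $\phi=\mathbf 1_{B_R}$. Zhang, Li and Yang [ZLY] treat $d=1$ with an even $C^1$ kernel of finite first moment. Hu [H] proves sharpness in all dimensions when $f$ is real analytic and $J$ is radial, nonincreasing, $C^2$ and of finite second moment. Hu also proves that the threshold solution converges.

Alfaro, Ducrot and Kang [ADK] for convolution operators, and Faye and Zhao [FZ] for the fractional Laplacian, give quantitative conditions for extinction and for propagation in dimension one. I know of no sharpness result for the fractional Laplacian, or for a nonlocal ignition equation.

### Hypotheses

**(F)** The function $f$ is continuous and piecewise $C^1$ on $[0,1]$, with $f(0)=f(\theta)=f(1)=0$ and $f>0$ on $(\theta,1)$ for some $\theta\in(0,1)$. It is of one of two types:

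- *ignition:* $f=0$ on $[0,\theta]$;
- *bistable:* $f<0$ on $(0,\theta)$, and $f$ is nonincreasing near $0$.

Moreover, for some $0<\theta_1<\theta<\theta_2<1$,
$$s\mapsto f(s)/(s-\theta_1)\ \text{ is nondecreasing on }(\theta_1,\theta_2). \tag{2}$$

This includes every $C^1$ bistable reaction with $f'(0)<0<f'(\theta)$ and every bistable reaction analytic on $[0,1]$. It also includes every piecewise $C^1$ ignition reaction that is convex near $\theta$ or has $f'(\theta+)>0$.

Let $p_t$ be the law of the Lévy process at time $t$, and let $P_t\phi(x)=\int\phi(x+y)\,p_t(dy)$.

**(L)** There is $m>\sup f'$ such that, for every $t>0$, the measure $p_t$ has full support and its singular part has mass at most $e^{-mt}$.

Hypothesis (L) holds in the following cases.

- $L=\Delta$ or $L=-(-\Delta)^s$ with $0<s<1$, for every $f$.
- $Lu=J*u-u$ with $\sup f'<1$, where the probability density $J$ is even or is a.e. positive near $0$. Here the singular part of $p_t$ is $e^{-t}\delta_0$, and the support is full because $J*J>0$ near $0$.
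- More generally, $\mu\ge J(z)\,dz$, where $J\ge0$ is even or a.e. positive near $0$, and $\sup f'<\int J\le\infty$. To see this, truncate $J$ and note that (L) survives the addition of any Lévy operator.

Put $[\phi](x)=\int_{B_1(x)}|\phi|$. Let $\mathcal X$ be the set of Borel functions $\phi:\mathbb R^d\to[0,1]$ with $[\phi](x)\to0$ as $|x|\to\infty$. It contains the $[0,1]$-valued functions that tend to $0$ at infinity or lie in some $L^p$ with $p<\infty$. Write $\phi\prec\psi$ if $\phi\le\psi$ and the two differ on a set of positive measure.

Let $u^\phi$ be the mild solution of (1). A solution $u$ *becomes extinct* if $\sup_xu(t,x)\to0$. It *spreads* if, for some $\xi\in\mathbb R^d$ and $c>0$,
$$\inf_{|x-t\xi|\le ct}u(t,x)\to1\qquad(t\to\infty).$$
The velocity $\xi$ is needed because $L$ may have a drift. The last hypothesis says that there is a transition to study.

**(S)** Some compactly supported datum in $\mathcal X$ does not become extinct.

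### Results

**Theorem 1.** *Assume (F), (L) and (S). If $\phi,\psi\in\mathcal X$ and $\phi\prec\psi$, then $u^\phi$ becomes extinct or $u^\psi$ spreads.*

For compactly supported $\phi$, hypothesis (S) can be dropped, since if it fails then $u^\phi$ becomes extinct.

**Corollary 2.** *Assume (F), (L) and (S). Let $(\phi_\lambda)\subset\mathcal X$ be indexed by an interval, with $\phi_\lambda\prec\phi_{\lambda'}$ for $\lambda<\lambda'$. Suppose that the family is continuous for the seminorm $\sup_x[\,\cdot\,](x)$, and that both extinction and spreading occur in it. Then there is $\lambda^*$ such that the solution becomes extinct for $\lambda<\lambda^*$, spreads for $\lambda>\lambda^*$, and does neither for $\lambda=\lambda^*$.*

*This applies to the family $(s\mathbf 1_{B_R})_{R>0}$ for every $s\in(\theta,1]$.*

**Theorem 3.** *Assume (F) and (L), and let the measures $p_t$ be symmetric. Then (S) holds if and only if $\int_0^1f>0$. In that case every spreading solution spreads with $\xi=0$, and so tends to $1$ locally uniformly.*

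The constant in (L) cannot be lowered.

**Proposition 4.** *Let $Lu=J*u-u$, where $J$ is an even probability density, and let $K>1$. There is a bistable $f$ satisfying (F), with $\sup f'=K$, such that the solution with datum $\mathbf 1_{B_R}$ spreads for all large $R$, but neither spreads nor becomes extinct for all small $R>0$.*

These results give three advances.

1. They settle the sharp threshold problem, under (F), for the fractional Laplacian and for nonlocal ignition equations satisfying (L).
2. They remove from Hu's sharpness theorem the analyticity of $f$, the restriction to balls, and the symmetry, monotonicity, smoothness and moment conditions on $J$.
3. For $L=\Delta$ and reactions satisfying (F), they give sharpness for non-radial and slowly decaying data, with no assumption on ground states. This answers the sharpness questions of [MZ] for such reactions.

We do not identify the limit of the threshold solution.

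### Method

Bouin and Coville [BC] exclude the pinning of bistable fronts in three moves. Pinning would produce standing profiles for two strictly ordered problems. These profiles are continuous, because the mass of the Lévy measure dominates $f'$. Sliding one profile against the other, in the manner of [BN], then gives a contradiction.

We regard a non-sharp threshold as pinning with respect to the initial datum, and our proof has parallels with this scheme. Lemma 6 is analogous to the continuity step. There are two differences: our limits are neither monotone nor stationary, and two ordered solutions might merge as $t\to\infty$. We therefore slide infinitesimally, comparing a spatial derivative with a renormalised derivative with respect to the datum (Theorem 8).

Deriving sharpness from linear instability is an idea of Poláčik [P], whose proof relies on asymptotic radial symmetry. Our use of $(u-\theta_1)_+$ adapts a comparison of Zlatoš [Z]. The energy argument for Theorem 3 is in the spirit of [MZ]. Stagnation under weak dispersal, as in Proposition 4, was studied in [BCFF].

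## 2. Preliminaries

We assume (F) and (L) until the proof of Proposition 4. After rescaling time, we may suppose $|f'|\le\frac12$. Set
$$K=\sup f',\qquad g(s)=s+f(s),\qquad b(s)=\min\{g'(s-),g'(s+)\},$$
using the one available derivative at $s=0$ and $s=1$. Then $g$ is an increasing bijection of $[0,1]$. The function $b$ is lower semicontinuous, and $\frac12\le b\le\frac32$. We write $\|\cdot\|$ for the supremum norm.

Duhamel's formula $u(t)=P_t\phi+\int_0^tP_{t-s}f(u(s))\,ds$ is equivalent to $u(0)=\phi$ together with
$$u(t)=e^{-(t-T)}P_{t-T}u(T)+\int_T^te^{-(t-s)}P_{t-s}\,g(u(s))\,ds\qquad(t\ge T\ge0). \tag{3}$$
For each Borel $\phi:\mathbb R^d\to[0,1]$, Picard iteration gives a unique Borel solution with values in $[0,1]$, defined at every point. It also gives the comparison principle and the bound
$$|u^\phi(t)-u^\psi(t)|\le e^{t/2}P_t|\phi-\psi|. \tag{4}$$
Constant data evolve by the ODE $U'=f(U)$.

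We use Gronwall's lemma in the following form. If $z\ge0$ is bounded on $[T_0,T]\times\mathbb R^d$ and $z(t)\le C\int_{T_0}^tP_{t-s}z(s)\,ds$ there, then $z=0$.

**Lemma 5.** *For each $R>1$ there is $c_R>0$ such that $p_s\ge c_R\mathbf 1_{B_R}\,dy$ for all $s\in[1/R,R]$.*

*Proof.* Let $\tau=1/(3R)$. By (L), $p_\tau\ge k_0\,dy$ for some bounded $k_0\ge0$ with positive integral. The function $k=k_0*k_0$ is bounded, uniformly continuous and nonzero, and $p_s\ge(k*p_{s-2\tau})\,dy$. This density is jointly continuous in $(s,y)$. It is positive because $p_{s-2\tau}$ has full support. ∎

Solutions may remain discontinuous for all time, but they are asymptotically Lipschitz.

**Lemma 6.** *There are $M,\gamma>0$ such that every solution satisfies*
$$|u(t,x+h)-u(t,x)|\le M(|h|+e^{-\gamma t}).$$

*Proof.* Define
$$\beta_N(s)=\inf\big\{\|p_s-k\,dy\|_{TV}:\ k\in W^{1,1}(\mathbb R^d),\ \|\nabla k\|_{L^1}\le N\big\}.$$
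This quantity is at most $1$ and is nonincreasing in both $s$ and $N$. By (L), $\lim_N\beta_N(s)\le e^{-ms}$. Fix $0<\gamma<\min\{1,m-K\}$. By dominated convergence we can choose $N$ with
$$\kappa:=(1+K)\int_0^\infty e^{(\gamma-1)s}\beta_N(s)\,ds<1 .$$

Write $D_h\varphi=\varphi(\cdot+h)-\varphi$. For $0\le\varphi\le1$, splitting $p_s$ into $k\,dy$ and a remainder gives
$$\|D_hP_s\varphi\|\le N|h|+\beta_N(s)\|D_h\varphi\|.$$
Also $\|D_hg(\varphi)\|\le(1+K)\|D_h\varphi\|$.

Fix $h$ and $T$, and put $C_1=N/(1-\kappa)$. Let $C_2\ge0$ be the least constant such that $\|D_hu(t)\|\le C_1|h|+C_2e^{-\gamma t}$ on $[0,T]$. By (3), on this interval,
$$\|D_hu(t)\|\le e^{-t}+N|h|+\kappa C_1|h|+\kappa C_2e^{-\gamma t}\le C_1|h|+(1+\kappa C_2)e^{-\gamma t}.$$
Hence $C_2\le1/(1-\kappa)$, independently of $h$ and $T$. ∎

Averaging over $B_r(x)$ gives, for any two solutions $u,\tilde u$ and $0<r\le1$,
$$|u-\tilde u|(t,x)\le|B_r|^{-1}[u(t)-\tilde u(t)](x)+2M(r+e^{-\gamma t}). \tag{5}$$

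**Limit solutions.** Lemma 6 and (3) also give
$$|u(t+\tau,x)-u(t,x)|\le\tau+\int\min\{1,M|y|\}\,p_\tau(dy)+Me^{-\gamma t}.$$
Let $t_n\to\infty$ and $x_n\in\mathbb R^d$. By the Arzelà–Ascoli argument, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly on $\mathbb R^{1+d}$. The limit $U$ is uniformly continuous, is $M$-Lipschitz in $x$, and satisfies (3) for all real $T\le t$. Letting $T\to-\infty$ gives $U=\mathcal G g(U)$, where
$$\mathcal GH(t,\cdot)=\int_0^\infty e^{-s}P_sH(t-s,\cdot)\,ds .$$

The operator $\mathcal G$ is convolution with a probability measure on space-time. It acts on functions defined on $\Omega=(-\infty,0]\times\mathbb R^d$ and preserves almost-everywhere inequalities. By Lemma 5, for $H\ge0$,
$$\mathcal GH(t,x)\ge c_Re^{-R}\int_{t-R}^{t-1/R}\!\int_{B_R(x)}H . \tag{6}$$

**Lemma 7.** *Let $\phi\in\mathcal X$ and $u=u^\phi$.*

*(a) For each $\varepsilon>0$ there is $T_0\ge1$ such that $\{(t,x):T_0\le t\le T,\ u(t,x)\ge\varepsilon\}$ is bounded for every $T$.*

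*(b) If $u(T,\cdot)\le\theta$ for some $T$, then $u$ becomes extinct.*

*Proof.* By (4), $[u(t)]\le e^{t/2}P_t[\phi]$. Since $(p_t)_{t\le T}$ is tight, the right side tends to $0$ as $|x|\to\infty$, uniformly for $t\le T$. Now (5) with $\tilde u=0$ and $r$ small gives (a).

In (b), $f(u)\le0$ after time $T$. Hence $[u(T+t)]\le P_t\eta$, where $\eta=[u(T)]\in C_0(\mathbb R^d)$. Full support gives $|\hat p_1(\omega)|<1$ for $\omega\ne0$, so $|\hat p_t(\omega)|=|\hat p_1(\omega)|^t\to0$. Fourier inversion shows that $\|P_t\eta\|\to0$ for Schwartz functions $\eta$, and by density for all $\eta\in C_0$. Conclude with (5), letting $t\to\infty$ and then $r\to0$. ∎

## 3. A Liouville theorem by infinitesimal sliding

Fix $0<a<\alpha<\theta$ such that $b\le1$ on $[0,\alpha]$, as follows. In the ignition case take $a=\theta_1$ and any $\alpha\in(\theta_1,\theta)$. In the bistable case take $a<\alpha<\theta_1$ small.

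**Theorem 8.** *Let $U:\Omega\to[0,1]$ be uniformly continuous and $M$-Lipschitz in $x$, with $U=\mathcal Gg(U)$. Suppose that a Borel function $W:\Omega\to[0,\infty]$ satisfies*
$$W\ge\mathcal G(b(U)W)\ \text{ and }\ W\ge(U-a)_+\ \text{ on }\Omega,\qquad W(0,0)<\infty .$$
*Then $U$ does not depend on $x$.*

*Proof.* By (6) at $(0,0)$, $W$ is finite a.e. Fix a unit vector $e$ and let $q=\partial_eU$, so that $|q|\le M$. Since $q=0$ a.e. on each level set of $U$, we have $\partial_eg(U)=b(U)q$ a.e. Therefore $q=\mathcal G(b(U)q)$ a.e.

We shall use the following fact twice.

> $(*)$ Given $\ell,\delta,\varepsilon>0$, there is $\eta>0$ with this property. If $H\ge0$, $(t,x)\in\Omega$, and $\int_0^\ell H(s,y+re)\,dr\ge\varepsilon$ for a.e. $(s,y)\in[t-\delta,t]\times B_\delta(x)$, then $\mathcal GH(t,x)\ge\eta$.

Indeed, by Fubini's theorem the integral of $H$ over $[t-\delta,t-\delta/2]\times B_{\delta+\ell}(x)$ is at least $\varepsilon\delta|B_\delta|/(2\ell)$, and (6) applies.

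Let $C\ge0$ be the least constant such that
$$q\le CW\quad\text{a.e. on }\{U>\alpha\}.$$
It is at most $M/(\alpha-a)$. Put $Z=CW-q$. Then $Z\ge-M$ and $Z\ge\mathcal G(b(U)Z)$ a.e.

*Step 1: $Z\ge0$ a.e. in $\Omega$.* Let $z=\max\{-Z,0\}$. It vanishes a.e. on $\{U>\alpha\}$, and $b(U)\le1$ elsewhere. Thus $z\le\mathcal Gz$ a.e.

Suppose $S=\operatorname{ess\,sup}_\Omega z>0$. We have $q\ge z$ where $z>0$, and $q\ge-M$ where $z=0$. In both cases
$$q\ge S-(1+M/S)(S-z).$$
Integrate along a segment of length $\ell=2/S$ in the direction $e$. The integral of $q$ is at most $1$, so
$$\int_0^\ell(S-z)(s,y+re)\,dr\ge\frac{S}{S+M}\qquad\text{for a.e. }(s,y)\in\Omega .$$
By $(*)$, $S-z\ge\mathcal G(S-z)\ge\eta>0$ a.e. This contradicts the definition of $S$.

*Step 2: $C=0$.* Suppose $C>0$, and let $Y=(U-a)_+$. Since $W\ge Y$ and $Z\ge0$,
$$\partial_eY=(CW-Z)\mathbf 1_{\{U>a\}}\ge CY-Z\quad\text{a.e.}$$
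Multiply by $e^{-Cr}$ and integrate along a segment. Using $0\le Y\le1$, we get
$$\int_0^\ell Z(s,y+re)\,dr\ge Y(s,y)-e^{-C\ell}\qquad\text{for a.e. }(s,y).$$

Choose $\ell$ with $e^{-C\ell}\le(\alpha-a)/4$. By uniform continuity, there is $\delta>0$ such that $U(t,x)>\alpha$ implies $Y\ge(\alpha-a)/2$ on $[t-\delta,t]\times B_\delta(x)$. So $(*)$ gives a constant $\eta>0$ with
$$Z\ge\tfrac12\mathcal GZ\ge\eta\quad\text{a.e. on }\{U>\alpha\}.$$
On this set, $CW\ge q+\eta\ge(1+\eta/M)q$ a.e. This contradicts the minimality of $C$.

Thus $C=0$, and Step 1 gives $\partial_eU\le0$ a.e. Since $e$ is arbitrary, $\nabla U=0$. ∎

## 4. Instability of solutions that do not nucleate

Say that $u$ *nucleates* if, for every $\sigma<1$ and $R>0$, there are $t>0$ and $y\in\mathbb R^d$ with $u(t,\cdot)\ge\sigma$ on $B_R(y)$.

Let $w_0\ge0$ be bounded, Borel and not a.e. zero. The linearised equation along a solution $u$ is
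$$w(t)=e^{-t}P_tw_0+\int_0^te^{-(t-s)}P_{t-s}\big(b(u(s))w(s)\big)\,ds. \tag{7}$$
It has a unique solution that is bounded on bounded time intervals, and it can be restarted at any time as in (3). We have $w(t)\ge e^{-t}P_tw_0$. By Lemma 5, $w$ therefore has a positive infimum on each compact subset of $(0,\infty)\times\mathbb R^d$.

**Proposition 9.** *Let $\phi\in\mathcal X$, and suppose that $u=u^\phi$ does not nucleate. Then:*

*(i) there is $c>0$ such that $w\ge c(u-a)_+$ for all large $t$;*

*(ii) if $\theta'>\theta$, $t_n\to\infty$ and $u(t_n,x_n)\ge\theta'$, then $w(t_n,x_n)\to\infty$.*

*Proof.* We may assume $\theta'\in(\theta,\theta_2)$. Define
$$\Gamma=[\theta',1]\ \ \text{(ignition)},\qquad \Gamma=\Big[a,\frac{\theta_1+\theta}2\Big]\cup[\theta',1]\ \ \text{(bistable)}.$$
Take $T_0$ from Lemma 7(a) with $\varepsilon=a$. Choose $A_0>0$ with $w(T_0,\cdot)\ge A_0$ on $\{u(T_0,\cdot)\ge a\}$. For $T\ge T_0$ set
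$$A(T)=\min\Big\{A_0,\ \inf\{w(t,x):T_0\le t\le T,\ u(t,x)\in\Gamma\}\Big\}.$$
This function is nonincreasing, and it is positive by Lemma 7(a).

*Step 1. With $c_0=(\theta-\theta_1)/4$,*
$$w\ge c_0A(T)(u-a)_+\qquad\text{on }[T_0,T]\times\mathbb R^d. \tag{8}$$

Let $\chi(s)=(s-\theta_1)_+$. We claim that
$$\chi(g(s))\le b(s)\chi(s)\qquad(0\le s<\theta_2). \tag{9}$$
For $s\le\theta_1$ both sides vanish, because $g(s)\le s$. For $\theta_1<s<\theta_2$, condition (2) gives $f(s)\le(s-\theta_1)f'(s\pm)$, which implies (9).

Write $A=A(T)$ and $z=(\frac A2\chi(u)-w)_+$. Then $z(T_0)=0$, since $a\le\theta_1$. On $[T_0,T]\times\mathbb R^d$ we have
$$\tfrac A2\chi(g(u))-b(u)w\le\tfrac32z .$$
Where $u<\theta'$, this follows from (9). Where $u\ge\theta'$, the left side is nonpositive, because $w\ge A$ and $b\ge\frac12$.

The right side of (3) is an average and $\chi$ is convex. Apply Jensen's inequality to (3), multiply by $A/2$, and subtract (7), with both equations started at $T_0$. This yields
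$$z(t)\le\tfrac32\int_{T_0}^tP_{t-s}z(s)\,ds .$$
Hence $z=0$, that is, $w\ge\frac A2(u-\theta_1)_+$.

In the ignition case $a=\theta_1$, so (8) follows. In the bistable case, $w\ge A$ where $a\le u\le(\theta_1+\theta)/2$, and $w\ge c_0A$ where $u$ is larger. Again (8) follows.

*Step 2. There are no sequences $t_n\to\infty$, $x_n\in\mathbb R^d$ and $\varepsilon_n>0$ such that*
$$u(t_n,x_n)\in\Gamma,\qquad w\ge\varepsilon_n(u-a)_+\ \text{ on }[T_0,t_n]\times\mathbb R^d,\qquad\sup_n\frac{w(t_n,x_n)}{\varepsilon_n}<\infty .$$

Suppose they exist. Pass to a subsequence along which $u(t_n+\cdot,x_n+\cdot)$ converges to a limit solution $U$. On $\Omega$, define pointwise
$$W=\liminf_n\ \varepsilon_n^{-1}w(t_n+\cdot,x_n+\cdot).$$
Then $W\ge(U-a)_+$ and $W(0,0)<\infty$. Equation (7), Fatou's lemma and the lower semicontinuity of $b$ give $W\ge\mathcal G(b(U)W)$.

By Theorem 8, $U$ is independent of $x$ for $t\le0$, and by uniqueness for all $t$. So $U'=f(U)$, with $U(0)\in\Gamma$.

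If $U(0)\ge\theta'$, then $U(t)\to1$ as $t\to\infty$. By locally uniform convergence, $u$ nucleates, contrary to our assumption.

Otherwise $f$ is bistable and $0<U(0)<\theta$. Then $V=-U'$ is positive and bounded, and $U\to\theta$, $V\to0$ as $t\to-\infty$. Differentiating $U=\mathcal Gg(U)$ in time gives $V=\mathcal G(b(U)V)$.

For any $N>0$, the bounded function $z=(NV-W)_+$ therefore satisfies $z\le\frac32\mathcal Gz$ on $\Omega$. It vanishes for all sufficiently negative $t$, since $W\ge U-a\to\theta-a>0$. Gronwall's lemma gives $z=0$. Thus $W(0,0)\ge NV(0)$ for every $N$, a contradiction.

*Step 3: conclusion.* Suppose $A(n)\to0$. For large $n$, choose $t_n\in[T_0,n]$ and $x_n$ with $u(t_n,x_n)\in\Gamma$ and $w(t_n,x_n)\le2A(n)$. Since $A(t_n)\le2A(n)\to0$, we have $t_n\to\infty$. By (8), this contradicts Step 2 with $\varepsilon_n=c_0A(n)$.

Hence $\inf_TA(T)>0$, and (8) gives (i) for all $t\ge T_0$. If (ii) failed, a subsequence would contradict Step 2 with constant $\varepsilon_n$. ∎

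**Proposition 10.** *If $\phi,\psi\in\mathcal X$ and $\phi\prec\psi$, then $u^\phi$ becomes extinct or $u^\psi$ nucleates.*

*Proof.* Suppose neither holds. For $\lambda\in[0,1]$, let $u_\lambda$ be the solution with datum $\phi+\lambda(\psi-\phi)$. By comparison, no $u_\lambda$ nucleates. Let $w_\lambda$ solve (7) along $u_\lambda$, with initial value $\psi-\phi$.

By Lemma 7(b), for each $n\in\mathbb N$ there is $x_n$ with $u^\phi(n,x_n)>\theta$. The functions $\Phi_n(\lambda)=u_\lambda(n,x_n)$ are nondecreasing, Lipschitz by (4), and take values in $(\theta,1]$.

For $\lambda<1$, let $\tilde w=\liminf_{j\to\infty}j(u_{\lambda+1/j}-u_\lambda)\ge0$. By (3) and Fatou's lemma, $\tilde w$ satisfies (7) with "$\ge$" in place of "$=$". Iteration gives $\tilde w\ge w_\lambda$. Consequently
$$\Phi_n'(\lambda)\ge w_\lambda(n,x_n)\qquad\text{for all }n\text{ and a.e. }\lambda .$$

Proposition 9(i) now gives $\liminf_n\Phi_n'(\lambda)>0$ for a.e. $\lambda$. By Fatou's lemma,
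$$\liminf_n\big(\Phi_n(\tfrac12)-\Phi_n(0)\big)>0 .$$
So there is $\theta'>\theta$ with $\Phi_n(\frac12)\ge\theta'$ for all large $n$.

Proposition 9(ii) then gives $\Phi_n'(\lambda)\to\infty$ for a.e. $\lambda\in(\frac12,1)$. By Fatou's lemma again, this contradicts $\int_0^1\Phi_n'\le1$. ∎

## 5. From nucleation to spreading

We first replace a datum of height $1$ by a lower one.

**Lemma 11.** *For every $R>0$ there are $R'>R$ and $\sigma<1$ such that, at time $1$, the solution with datum $\sigma\mathbf 1_{B_{R'}}$ lies above the solution with datum $\mathbf 1_{B_R}$.*

*Proof.* Write $B=B_R$ and $D=B_{R'}\setminus B_R$. We first find $R'$ and $C$ such that
$$P_1\mathbf 1_B\le C\,P_1\mathbf 1_D\quad\text{on }\mathbb R^d. \tag{10}$$

If $\mu=0$, then by (L) the law $p_1$ has a Gaussian density $\varphi$. It satisfies $\varphi(y+z)+\varphi(y-z)\ge c_z\varphi(y)$ for all $y$, with $c_z>0$. Taking $|z|=2R$ and $R'=3R$ gives (10).

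If $\mu\ne0$, choose a nonzero measure $\nu\le\mu$ of mass at most $1$, supported in a closed ball that does not contain $0$. The compound Poisson law $\pi$ with Lévy measure $\nu$ is a convolution factor of $p_1$, so it suffices to prove (10) with $\pi$ in place of $p_1$.

We have $\pi=\sum_n\pi_n\operatorname{law}(S_n)$, where $S_n$ is a random walk with steps in that ball. The Poisson weights $\pi_n>0$ are nonincreasing. Choose $k$, and then $R'$, so that every sum of $k$ steps has length in $[2R,R'-R]$.

If $x+S_n\in B$, then $x+S_{n+k}\in D$, and also $x+S_{n-k}\in D$ when $n\ge k$. Use the first fact for $n<k$ and the second for $n\ge k$. This gives
$$\pi(B-x)\le\Big(1+\max_{n<k}\frac{\pi_n}{\pi_{n+k}}\Big)\pi(D-x),$$
which proves (10).

At time $1$, (4) and (3) give respectively
$$u^{\mathbf 1_B}-u^{\sigma\mathbf 1_B}\le e^{1/2}(1-\sigma)P_1\mathbf 1_B,\qquad u^{\sigma\mathbf 1_{B_{R'}}}-u^{\sigma\mathbf 1_B}\ge e^{-1}\sigma P_1\mathbf 1_D .$$
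It remains to choose $\sigma<1$ with $Ce^{3/2}(1-\sigma)\le\sigma$. ∎

**Lemma 12.** *Assume (S). There are $\sigma\in(\theta,1)$ and $\rho>0$ such that any solution which, at some time, is at least $\sigma$ on a ball of radius $\rho$ spreads. If the $p_t$ are symmetric, it spreads with $\xi=0$.*

*Proof.* By (S), comparison and Lemma 11, some datum $\sigma\mathbf 1_{B_{R'}}$ with $\sigma<1$ does not become extinct. Lemma 7(b) forces $\sigma>\theta$.

Let $\rho=R'+1$, and let $\bar u$ be the solution with datum $\sigma\mathbf 1_{B_\rho}$. By Proposition 10, $\bar u$ nucleates. So there are $T>0$ and $y$ with $\bar u(T)\ge\sigma$ on $B_{\rho+1}(y)$. Comparison with translates of $\bar u$ shows that, for every solution $u$ and every $r\ge\rho$,
$$u(t)\ge\sigma\text{ on }B_r(z)\quad\Longrightarrow\quad u(t+T)\ge\sigma\text{ on }B_{r+1}(z+y). \tag{11}$$
In the symmetric case $\bar u$ is even, so (11) also holds with $-y$. Applying both versions, we may then replace $(T,y)$ by $(2T,0)$.

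Suppose $u(t_0)\ge\sigma$ on $B_\rho(z)$. By (11), $u(t_0+nT)\ge\sigma$ on $B_n(z+ny)$ for all $n$.

Given $\varepsilon>0$, choose $\tau$ so that the ODE solution starting from $\sigma$ exceeds $1-\varepsilon$ after time $\tau$. By (4) and tightness, there is $r$ such that the solution with datum $\sigma\mathbf 1_{B_r}$ is at least $1-2\varepsilon$ at the origin during $[\tau,\tau+T]$. Hence $u(t,x)\ge1-2\varepsilon$ whenever
$$t-t_0-nT\in[\tau,\tau+T]\quad\text{and}\quad|x-z-ny|\le n-r .$$
Thus $u$ spreads, with $\xi=y/T$ and $c=1/(2T)$. ∎

**Proof of Theorem 1.** If $u^\phi$ does not become extinct, then $u^\psi$ nucleates by Proposition 10. It spreads by Lemma 12. ∎

**Proof of Corollary 2.** By (4) and (5),
$$\|u^\phi(t)-u^\psi(t)\|\le|B_r|^{-1}e^{t/2}\sup_x[\phi-\psi](x)+2M(r+e^{-\gamma t}).$$
Fix $r$ small and $t$ large. The criteria in Lemmas 7(b) and 12 then show that extinction and spreading are open conditions on the datum in $\mathcal X$.

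Two disjoint nonempty open sets cannot cover an interval, so some $\lambda^*$ gives neither behaviour. Apply Theorem 1 to the pair formed by $\phi_{\lambda^*}$ and $\phi_\lambda$. It gives extinction for $\lambda<\lambda^*$ and spreading for $\lambda>\lambda^*$.

For the family $s\mathbf 1_{B_R}$, openness at the zero datum gives extinction for small $R$. As $R\to\infty$, (4) shows that the solutions converge locally uniformly to the ODE solution starting from $s>\theta$, which tends to $1$. Lemma 12 gives spreading for large $R$. ∎

## 6. Symmetric operators and optimality

**Proof of Theorem 3.** The operator $L$ is self-adjoint on $L^2$, with symbol $-\Psi$. Here $\Psi$ is continuous, $\Psi(0)=0$ and $0\le\Psi(\omega)\le C(1+|\omega|^2)$. Extend $f$ by zero outside $[0,1]$, so that it defines a Lipschitz map of $L^2$. Put
$$F(s)=\int_0^sf,\qquad E(\varphi)=\tfrac12\langle-L\varphi,\varphi\rangle-\int F(\varphi).$$

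We use a standard regularity result [CH, §4.3]. For a nonpositive self-adjoint generator, a Lipschitz nonlinearity and a datum in $D(L)$, the mild solution lies in $C^1([0,\infty);L^2)\cap C([0,\infty);D(L))$. For $\phi\in C_c^\infty$ with values in $[0,1]$, it follows that
$$E(u(t))+\int_0^t\|u_t\|_{L^2}^2\,ds=E(\phi). \tag{12}$$

Suppose $F(1)>0$. Choose $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\int F(\zeta)>0$. By dominated convergence,
$$R^{-d}E(\zeta(\cdot/R))=\frac1{2(2\pi)^d}\int\Psi(\omega/R)|\hat\zeta(\omega)|^2\,d\omega-\int F(\zeta)<0$$
for large $R$. If the solution with this datum became extinct, it would eventually lie below $\theta$, where $F\le0$. Its energy would then be nonnegative, contradicting (12). So (S) holds. The assertion about $\xi$ follows from Lemma 12.

Suppose $F(1)\le0$. Then $F\le0$ on $[0,1]$, so $E\ge0$. For every smooth compactly supported datum, (12) gives $\int_0^\infty\|u_t\|_{L^2}^2<\infty$. By the Cauchy–Schwarz inequality, $\|u(t)\|_{L^2}^2=o(t)$. If (S) held, one such solution would spread by Lemma 12, giving $\|u(t)\|_{L^2}^2\ge c\,t^d$ for some $c>0$ and all large $t$. So (S) fails. ∎

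**Proof of Proposition 4.** Here time is not rescaled. For small $\theta>0$, set
$$f(s)=\min\Big\{\max\{-s,\,K(s-\theta)\},\ \frac{1-s}\theta\Big\},\qquad \tilde f(s)=\min\Big\{\max\Big\{-s,\,\frac{s-3\theta}2\Big\},\ \frac{1-s}\theta\Big\}.$$
Both are bistable and satisfy (F), with middle zeros $\theta$ and $3\theta$. We have $\tilde f\le f$, $\sup f'=K$ and $\sup\tilde f'=\frac12$. Fix $\theta$ so small that $\int_0^1\tilde f>0$ and $f(\frac12)>\frac12$.

By Theorem 3 and Corollary 2, the datum $\mathbf 1_{B_R}$ spreads for the reaction $\tilde f$ when $R$ is large. By comparison, it then spreads for $f$.

For any $R>0$, the solution for $f$ satisfies $u_t\ge f(u)-u$ pointwise. Since $f(\frac12)>\frac12$, it stays above $\frac12$ on $B_R$. So it does not become extinct.

Finally, let $R$ be so small that $\sup_x\int_{B_R(x)}J\le\theta/2$. Since $f(\theta/2)=-\theta/2$, the function equal to $1$ on $B_R$ and to $\theta/2$ elsewhere is a stationary supersolution. So $u$ does not spread. ∎
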